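\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sW}{\mathsf W}
\newcommand{\cA}{\mathcal A}

\title[$k$-convex polyominoes]{The number of $k$-convex polyominoes by width and height, and their growth by area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polyomino is $k$-convex if any two of its cells are joined by a monotone path with at most $k$ turns. In this paper we compute, for every $k\ge2$, the generating function of $k$-convex polyominoes by width and height. It was known for $k=2$, and for general $k$ by semi-perimeter only. We also determine, for every $k\ge2$, the growth of the number $a_k(n)$ of $k$-convex polyominoes with $n$ cells: $\log a_k(n)\sim2\sqrt{\kappa_kn}$, where $\kappa_k=(k+2)\pi^2/6$ for $k\ge3$, while $\kappa_2=\pi^2/3-2\Li(-3)$. This disproves the conjecture of Guttmann and Massazza on \textsf{Z}-convex polyominoes, in its original and in its revised form. The main tool is a chain of $k$ rectangles whose corners slide along the boundary.
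\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex polyominoes}
A \emph{polyomino} is a finite edge-connected set of cells of the square lattice, taken up to translation. It is \emph{convex} if each of its rows and columns is an interval. Its \emph{area}, \emph{width} and \emph{height} are its numbers of cells, columns and rows. The semi-perimeter of a convex polyomino is its width plus its height.

Convex polyominoes were counted by semi-perimeter by Delest and Viennot \cite{DV}, and by width (variable $x$) and height (variable $y$) by Lin and Chang \cite{LC}. Put
\[
m=xy,\quad \Delta=(1-x-y)^2-4m,\quad
d=\frac{1-x-y-\sqrt\Delta}2,\quad s=\frac{1-x-y+\sqrt\Delta}2,\quad p=\frac ds .
\]
In the form given in \cite{DRS}, their generating function is
\[
F(x,y)=\frac{8m^2d}{\Delta^2}+\frac{m(1-x-y-m)}{\Delta}.
\]
As a function of the area, their number grows exponentially \cite{Be}.

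\subsection{Monotone paths and $k$-convexity}
A path of cells has steps $\sN,\sS,\sE,\sW$, and it is \emph{monotone} if it does not contain two opposite steps. Following Castiglione and Restivo \cite{CR}, a convex polyomino is \emph{$k$-convex} if any two of its cells are joined inside it by a monotone path with at most $k$ turns. For $k=1$ the generating function by width and height is rational \cite{CFRR}. For $k=2$ the polyominoes are called \emph{\textsf{Z}-convex}. Duchi, Rinaldi and Schaeffer \cite{DRS} computed their generating function by width and height, and found it to be rational in $x$, $y$ and $d$.

For general $k$, Micheli and Rossin \cite{MR} gave asymptotic lower bounds, and Boussicault, Rinaldi and Socci \cite{BRS} counted the directed $k$-convex polyominoes. Conway and Guttmann \cite{CG} then conjectured the generating function by semi-perimeter, and Prellberg \cite{Pr} has recently proved their formula.

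Less is known about the number $a_k(n)$ of $k$-convex polyominoes of area $n$. It can be computed in polynomial time \cite{GM,GM2}. On numerical grounds, Guttmann and Massazza \cite{GM} conjectured that
\begin{equation}\label{conj}
a_2(n)\sim C\,n^{-3/2}\exp\big(\pi\sqrt{cn}\big)
\end{equation}
with $c=11/4$. After a correction of the data, the conjecture was revised to $c=17/6$; see Castelli and Massazza \cite{CM}.

\subsection{$k$-convex polyominoes}
We prove the following two results.

\begin{theorem}\label{thm:gf}
For every $k\ge2$, the generating function of $k$-convex polyominoes by width and height is $P_k(x,y)=F(x,y)-2G_k(x,y)$, where
\begin{align*}
G_{2j}&=\frac{p^{j+2}}{1-p^{2j+1}}\left(\frac{s\,(3+p+p^j+3p^{j+1})}{(1-p)^3}-\frac{s^2}{1-p}\right),\\
G_{2j-1}&=\frac{p^{j+1}}{1-p^{2j}}\left(\frac{s\,(1+3p)(1+p^j)}{(1-p)^3}-\frac{s^2}{1-p}\right).
\end{align*}
In particular $P_k$ is a rational function of $x$, $y$ and $d$.
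\end{theorem}

The case $k=2$ is the theorem of \cite{DRS}, and the case $x=y$ gives the series of \cite{CG,Pr}. For instance $P_3(t,t)=\cdots+524t^7+2292t^8+9988t^9+\cdots$, in agreement with the enumerations in \cite{CG}.

\begin{theorem}\label{thm:area}
Let $\Li$ denote the dilogarithm. As $n\to\infty$,
\[
\log a_2(n)\sim2\sqrt{\kappa_2n},\qquad \kappa_2=\frac{\pi^2}3-2\Li(-3)=7.1686\ldots,
\]
and, for every fixed $k\ge3$,
\[
\log a_k(n)=2\sqrt{\kappa_kn}+O(\log n),\qquad \kappa_k=\frac{(k+2)\pi^2}6 .
\]
\end{theorem}

Since $4\kappa_2/\pi^2=2.905\ldots$ exceeds both $11/4$ and $17/6$, the two versions of \eqref{conj} are false. For $k\ge3$ there are, up to a polynomial factor, as many $k$-convex polyominoes of area $n$ as $(k+2)$-tuples of partitions of total size $n$. The \textsf{Z}-convex polyominoes are an exception to this rule, because $\kappa_2>4\pi^2/6$.

The paper is organized as follows. Section~\ref{sec:class} reduces the problem to one diagonal direction. Section~\ref{sec:dec} gives the decompositions, and Section~\ref{sec:res} derives Theorem~\ref{thm:gf} from them. Theorem~\ref{thm:area} is proved in Section~\ref{sec:area} for $k\ge3$ and in Section~\ref{sec:Z} for $k=2$.

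\section{Classification and general strategy}\label{sec:class}

We fix $k\ge2$ and a convex polyomino $P$. A cell $a$ is identified with its centre $(\xi(a),\eta(a))\in\mathbb Z^2$, and lengths count unit steps. We write $a\le b$ for the coordinatewise order, and $a\ll b$ if both inequalities are strict.

\subsection{The bounce map}
A \emph{line} is a row or a column of the bounding rectangle of $P$. Columns are ordered from left to right and rows from bottom to top, so each type has a \emph{first} and a \emph{last} line. For a line $\ell$, let $f(\ell)$ be the largest perpendicular line that meets some line $\le\ell$ in a cell of $P$. Let $g(\ell)$ be the smallest perpendicular line that meets some line $\ge\ell$ in a cell of $P$. These maps are nondecreasing, $f$ sends last lines to last lines, $g$ sends first lines to first lines, and
\begin{equation}\label{galois}
\ell'\le f(\ell)\iff g(\ell')\le\ell .
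\end{equation}
For a point $a=\ell\cap\ell'$ we put $\varphi(a)=f(\ell)\cap f(\ell')$. The map $\varphi$ is nondecreasing, and $a\le\varphi(a)$ if $a\in P$. The next lemma is a form of the optimality of bounce paths \cite{BRS}.

\begin{lemma}\label{lem:bounce}
Two cells $a\le b$ of $P$ are joined by a monotone path with at most $k$ turns if and only if $\varphi^k(a)\ll b$ fails.
\end{lemma}
\begin{proof}
Such a path runs along lines $\ell_1,\dots,\ell_{k+1}$ of alternating types, with $a\in\ell_1$ and $b\in\ell_{k+1}$. Consecutive lines meet in $P$, so $\ell_{k+1}\le f^k(\ell_1)$, and $\varphi^k(a)\ll b$ fails.

Conversely, write $a=\ell_0\cap\ell_1$ in such a way that $f^k(\ell_1)$ is at least the parallel line through $b$. For $i\ge1$, let $\ell_{i+1}$ be the minimum of $f(\ell_i)$ and the parallel line through $b$. As $b\in P$, this is also the minimum of $f^i(\ell_1)$ and that line. The points $q_i=\ell_i\cap\ell_{i+1}$ thus increase from $q_0=a$ to $q_{k+1}=b$. Moreover $\ell_{i+1}\le f(\ell_i)$ and $\ell_i\le f(\ell_{i+1})$, so each of the four closed quadrants at $q_i$ contains a cell of $P$. If $q_i\notin P$, a horizontal and a vertical half-line from $q_i$ would avoid $P$, by convexity, and would disconnect it. So all $q_i$ are in $P$, and they define the required path.
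\end{proof}

\subsection{Long polyominoes}
Let $\Theta$ be the set of points $a$ of the bounding rectangle such that $\varphi^k(a)\ll b$ for some $b\in P$. It is a down-set. We call $P$ \emph{long} if it meets $\Theta$. By Lemma~\ref{lem:bounce}, $P$ is $k$-convex exactly when neither $P$ nor its mirror image is long.

Let $L$ be the top cell of the first column, $B$ the rightmost cell of the first row, $T$ the leftmost cell of the last row, and $R$ the lowest cell of the last column. Put
\[
c_1=(\xi(B),\eta(L)),\qquad c_{i+1}=\varphi(c_i),\qquad c_*=(\xi(T),\eta(R)).
\]
Observe that $c_1$ is the image under $\varphi$ of the south-west corner of the bounding rectangle.

\begin{lemma}\label{lem:long}
\begin{enumerate}
\item If $P$ is long, then $c_1\ll c_*$.
\item $L\in\Theta$ if and only if the image of the first column under $f^{k+1}$ is not a last line. The same holds for $B$ and the first row.
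\item If $P$ is not long, then $c_*\le c_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a\in P$ and $\varphi^k(a)\ll b$, then $\varphi(c_1)\le\varphi^2(a)\ll b$. So neither line through $\varphi(c_1)$ is last, which means $c_1\ll c_*$.

(2) If $\ell$ is the image of the first column under $f^k$, then $\varphi^k(L)=\ell\cap f(\ell)$. Every cell beyond $f(\ell)$ is also beyond $\ell$, and the claim follows.

(3) By (2), both lines through $\varphi(c_k)$ are last.
\end{proof}

By (1), the last column of a long polyomino lies entirely above its first column, so its mirror image is not long. Therefore $P_k=F-2G_k$, where $G_k$ now denotes the generating function of long polyominoes. This reduction to one direction goes back to Brocchi, Castiglione and Massazza \cite{BCM}; see also \cite{BR,Pr}.

\subsection{The strategy}
The boundary of $P$ is a closed walk on cells, covered by four monotone paths of $P$:
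\begin{itemize}
\item $\Gamma_{NW}$ is the highest path from the lowest cell of the first column to the rightmost cell of the last row;
\item $\Gamma_{SE}$ is the lowest path from the leftmost cell of the first row to the top cell of the last column;
\item $\Gamma_{SW}$ is the lowest path from $L$ to $B$, and $\Gamma_{NE}$ is the highest path from $T$ to $R$.
\end{itemize}
The following property is read off the definitions.

\begin{property}\label{prop:steps}
A step of $\Gamma_{NW}$ that leaves a column $\ell$ lies on the row $f(\ell)$, and this step exists if $f(\ell)$ is not last. A step of $\Gamma_{NW}$ that enters a row $\ell'$ lies on the column $g(\ell')$, and this step exists if $g(\ell')$ is not first. The same holds for $\Gamma_{SE}$ with rows and columns exchanged.
\end{property}

Every cell of $P$ is at least some cell of $\Gamma_{SW}$, so $P$ is long exactly when $\Gamma_{SW}$ meets $\Theta$. This path can enter $\Theta$ only by a step $\sS$, and leave it only by a step $\sE$. We write
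\[
G_k=I_k+J_k,
\]
where $I_k$ counts the polyominoes with $L\in\Theta$, and $J_k$ counts the other long polyominoes, which we shall cut where $\Gamma_{SW}$ first enters $\Theta$. Prellberg \cite{Pr} also separates an initial contribution from a first passage, but for a different decomposition, based on forests. A bar over a series will denote the exchange of $x$ and $y$.

\section{Decompositions}\label{sec:dec}

\subsection{Frames}
A \emph{frame} of $P$ is a cyclic sequence of $2k+2$ lines
\[
(\ell'_0,\ell_0,\ell_1,\dots,\ell_k,\ell'_k,\ell'_{k-1},\dots,\ell'_1),
\]
alternately rows and columns, with $\ell_0$ a column, such that the points $a_i=\ell_i\cap\ell'_i$ satisfy the following conditions:
\begin{itemize}
\item $a_0\le a_1\le\dots\le a_k$, with $a_0\in\Gamma_{SW}$ and $a_k\in\Gamma_{NE}$;
\item each rectangle $[a_{i-1},a_i]$ has its north-west corner on $\Gamma_{NW}$ and its south-east corner on $\Gamma_{SE}$.
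\end{itemize}
The \emph{corners} of the frame are the $2k+2$ intersections of consecutive lines. They are $a_0$, $a_k$ and the $2k$ points just mentioned, so each is attached to one of the four paths.

We order frames by saying that one moves \emph{forward} when the $\ell_i$ increase and the $\ell'_i$ decrease, weakly. Each corner then slides along its path in a fixed direction, and each of its steps moves one of its two lines. The step is \emph{leading} if it moves the first of these lines in the cyclic order, and \emph{trailing} otherwise. An \emph{entrance} is a frame in which every corner is followed on its path by a leading step. An \emph{exit} is a frame in which every corner is preceded by a trailing step. Transposition of $P$ reverses the order of frames and exchanges entrances with exits.

\begin{lemma}\label{lem:entr}
Entrances correspond bijectively to the steps of $\Gamma_{SW}$ that enter $\Theta$, the step being the one that starts at $a_0$. Likewise exits correspond to the steps that leave $\Theta$, the step being the one that ends at $a_0$. Exits are totally ordered, and distinct exits have no corner in common. An exit is at most an entrance if and only if its step comes earlier on $\Gamma_{SW}$.
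\end{lemma}
\begin{proof}
By Property~\ref{prop:steps}, in an entrance we have, for $1\le i\le k$,
\begin{equation}\label{entr}
\ell_i=f(\ell_{i-1}),\qquad \ell'_k\text{ is the largest line containing a cell beyond }\ell_k,\qquad \ell'_{i-1}=g(\ell'_i).
\end{equation}
Whenever \eqref{entr} holds, \eqref{galois} gives, for every row $\ell'$,
\[
\ell_0\cap\ell'\in\Theta\iff f^k(\ell')<\ell'_k\iff\ell'<\ell'_0 .
\]
So the step $\sS$ from $a_0$ enters $\Theta$, and it determines the entrance.

Conversely, let a step of $\Gamma_{SW}$ go from $a_0\notin\Theta$ to $\ell_0\cap\ell'\in\Theta$, and define the lines from $\ell_0$ by \eqref{entr}. The equivalence above shows that $\ell'_0$ is the row of $a_0$. No $\ell_i$ is last and no $\ell'_i$ is first. By Property~\ref{prop:steps}, the corners other than $a_k$ are therefore on their paths and are followed by leading steps. Since $a_0\in P$ we have $\ell'_0\le\ell_1$, and \eqref{galois} gives by induction $\ell'_{i-1}\le\ell_i$ and finally $\ell'_k\le f(\ell_k)$. This last inequality forces $f(\ell_k)$ to be a last line. Hence $\Gamma_{NE}$ has a step between $\ell_k$ and the next parallel line, and this step lies on $\ell'_k$, as required for the corner $a_k$. Since $\ell_0\le f(\ell')$, we also have
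\begin{equation}\label{strict}
\ell_{i-1}\le f^i(\ell')<\ell'_i .
\end{equation}
Thus $a_{i-1}\le a_i$, and we have an entrance.

In an entrance each line determines the next one in the cyclic order, by a map that respects the forward direction. So entrances are totally ordered, and two entrances with a common line coincide. Transposition gives the statements on exits.

In any frame, $\ell_i\le f(\ell_{i-1})$ and $\ell'_i\le f(\ell'_{i-1})$. The first relation is an equality in an entrance, and the second one in an exit. By induction on $i$, an exit is therefore at most an entrance as soon as its corner $a_0$ comes weakly earlier on $\Gamma_{SW}$. The converse is clear.
\end{proof}

\subsection{Halves}
The corners of a frame cut the boundary into $2k+2$ arcs. Let $n_i$ be the distance between $\ell'_{i-1}$ and $\ell_i$. It is the height of the $i$th rectangle for odd $i$, and its width for even $i$. The \emph{first half} of the framed polyomino consists of the following $k+1$ arcs:
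\begin{itemize}
\item the arc from $a_0$ to $\ell_0\cap\ell_1$, which is a shuffle of $\sN^{n_1}$ with $\sW^r\sE^r$; we call it a \emph{stack} of base $n_1$ and depth $r\ge0$;
\item for $1\le i<k$, the monotone arc from $\ell'_{i-1}\cap\ell'_i$ to $\ell_i\cap\ell_{i+1}$, which has $n_i$ steps in one direction and $n_{i+1}$ in the other;
\item the arc from $\ell'_{k-1}\cap\ell'_k$ to $a_k$, which is a stack of base $n_k$, pointing north for even $k$ and east for odd $k$.
\end{itemize}
The other arcs form the \emph{second half}, which has the transposed description. Each half fixes one side of each rectangle, and the arcs run outside the rectangles. So any first half and any second half can be glued, in exactly one way, into a framed convex polyomino.

Put $z_i=x$ for even $i$ and $z_i=y$ for odd $i$. A first half whose stacks have depths $r$ and $r'$ receives the weight $z_0^rz_1^{n_1}\cdots z_k^{n_k}z_{k+1}^{r'}$, and second halves receive the transposed weights. The weight of the polyomino is $m$ times the product of the weights of its halves.

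Define the continuants by $K()=1$, $K(t_0)=1-t_0$ and
\[
K(t_0,\dots,t_r)=K(t_1,\dots,t_r)-t_0K(t_2,\dots,t_r).
\]
Summing over one index at a time gives
\[
\sum_{n_0,\dots,n_r\ge0}\ \prod_{i=0}^r t_i^{n_i}\prod_{i=0}^{r-1}\binom{n_i+n_{i+1}}{n_i}=\frac1{K(t_0,\dots,t_r)} .
\]
Let $D(a,b)=K(a,z_1,\dots,z_k,b)$, and let $\av{\cdot}$ be the average over the four choices $a=\pm\sqrt{z_0}$, $b=\pm\sqrt{z_{k+1}}$. There are $\binom{n+2r}n$ stacks of base $n$ and depth $r$, and the average extracts even powers. The generating function of first halves is thus
\[
U=\av{1/D(a,b)}.
\]

In an exit all $n_i$ are positive, by the transpose of \eqref{strict}. So a frame is an exit exactly when each arc of its first half has a prescribed first step and a prescribed last step, one horizontal and one vertical. Removing these steps lowers every $n_i$ by one and leaves an odd number of depth steps in each stack. The generating function of first halves of exits is therefore
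\[
V=z_1\cdots z_k\av{ab/D(a,b)},
\]
and that of second halves of entrances is $\bar V$.

\subsection{Rings}\label{sec:rings}
Number the lines of a frame in cyclic order by $j\in\mathbb Z/(2k+2)$, starting with $0$ for $\ell'_0$. A \emph{ring} is a family of $2k+2$ words, where word $j$ is a shuffle of $\nu_j$ letters $j$ and $\nu_{j+1}$ letters $j+1$. Its weight is the product of the $x^{\nu_j}$ for columns and the $y^{\nu_j}$ for rows.

If $P$ has two comparable frames, the steps made by the corners from the earlier to the later one form a ring. Conversely, a ring extends both ends of every arc of a first half, and the result is again a first half. Hence polyominoes with two comparable frames correspond bijectively to triples made of a first half, a ring and a second half. The same holds for longer chains of frames.

Let $Z$ be the generating function of rings. Let $Z'$ count the rings in which every word is nonempty and ends with a trailing step. Put $X=x+d$ and $Y=y+d$, so that
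\[
X=\frac x{1-Y},\quad Y=\frac y{1-X},\quad d=XY,\quad s=(1-X)(1-Y),\quad \sqrt\Delta=s(1-p)=1-X-Y .
\]
Good's inversion formula \cite{Go} states that if $\tau_j=w_j\psi_j(\tau)$ for all $j$, then
\[
\sum_\nu w^\nu\,[t^\nu]\,\Phi(t)\prod_j\psi_j(t)^{\nu_j}=\frac{\Phi(\tau)}{\det\big(\delta_{ij}-w_i\,\partial_j\psi_i(\tau)\big)} .
\]
Take $\psi_j=1/(1-t_{j-1})$, with $w_j$ alternately $y$ and $x$. Then $\tau_j$ is alternately $Y$ and $X$, and the determinant is $1-p^{k+1}$. The choices $\Phi=\prod_j(1-t_j)^{-1}$ and $\Phi=1$ give
\[
Z=\frac{s^{-k-1}}{1-p^{k+1}},\qquad 1+Z'=\frac1{1-p^{k+1}} .
\]

\begin{lemma}\label{lem:J}
$J_k=m\,(U-s^{-k-1}V)\,\bar V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:entr}, a polyomino counted by $J_k$ has exactly one entrance with no exit weakly before it, and the other polyominoes have none. Polyominoes with a marked entrance are counted by $mU\bar V$. Those that also have $r\ge1$ marked exits weakly before this entrance are counted by $mV(Z')^{r-1}Z\bar V$. Inclusion--exclusion gives $J_k=m\big(U-VZ/(1+Z')\big)\bar V$.
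\end{proof}

\subsection{Polyominoes that start in $\Theta$}
We compute $\bar I_k$, which counts the polyominoes with $B\in\Theta$.

\begin{lemma}\label{lem:I}
With $\chi_b=b\,z_k/((1-b)^2-z_k)$, we have
\[
\bar I_k=m\av{\frac{\chi_b\,D(-a,b)}{2a\,D(a,b)}}-\frac{2m^2}{\Delta^{3/2}} .
\]
\end{lemma}
\begin{proof}
Let $\ell_0$ be the first row, $\ell_i=f^i(\ell_0)$ and $q_i=\ell_i\cap\ell_{i+1}$. By Lemma~\ref{lem:long}, the condition is that $\ell_{k+1}$ is not last. The cells $q_0=B,q_1,\dots,q_k$ then lie alternately on $\Gamma_{SE}$ and $\Gamma_{NW}$, and each $q_i$ is followed on its path by a step along $\ell_{i+1}$. Let $n_i\ge1$ be the length of the segment $q_{i-1}q_i$, with weight $z_i^{n_i}$. The arc from $q_0$ to $q_1$ is an arbitrary stack of base $n_1$. For $1\le i<k$, the arc from $q_{i-1}$ to $q_{i+1}$ has a prescribed first step, which leaves $\binom{n_i+n_{i+1}-1}{n_{i+1}}$ choices.

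It remains to describe the part beyond $\ell_k$. Suppose that $\ell_k$ is a column; the other case is the transpose. This part is a convex continuation, to the right, of the column of $n_k$ cells whose top is $q_k$. The bottoms of the columns do not decrease, and some column rises above $q_k$. Let $H(n)$ count such continuations of a column of $n$ cells, with $x$ marking new columns and $y$ new rows. The continuations that never rise, including the empty one, are counted by $C(n)=\av{(1-b)^{-n}}$. According to whether the next column has a higher bottom or the same bottom,
\[
H(n)=H(n-1)+xH(n)+x\sum_{i\ge1}y^i\big(H(n+i)+C(n+i)\big),\qquad H(0)=0 .
\]
These equations determine the series $H(n)$. The operator $H\mapsto H(n)-H(n-1)-x\sum_{i\ge0}y^iH(n+i)$ multiplies $(1-e)^{-n}$ by $e-x(1-e)/(1-e-y)$. This factor is $0$ for $e=X$, and it is $b((1-b)^2-y)/(1-b-y)$ for $e=b$. It follows that
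\[
H(n)=\av{\chi_b\big((1-b)^{-n}-(1-X)^{-n}\big)} .
\]

Since $H(0)=0$, we may sum over all $n_i\ge0$. Replace $H(n_k)$ by $(1-e)^{-n_k}$, and sum over $n_k,\dots,n_1$ and the first stack. This gives the average over $a$ of
\[
\cfrac1{1-a-\cfrac{z_1}{1-\cdots-\cfrac{z_k}{1-e}}}=\frac{K(z_2,\dots,z_k,e)}{D(a,e)}=\frac{D(-a,e)}{2a\,D(a,e)}-\frac1{2a}.
\]
For $e=b$ this is the first term of the lemma, because $\av{1/a}=0$. For the other exponential the continued fraction reduces to $1/(1-a-Y)$, whose average is $1/\sqrt\Delta$. Finally $\av{\chi_b}=2m/\Delta$.
\end{proof}

\section{Resolution}\label{sec:res}

Two consecutive steps of the recurrence for continuants have a transfer matrix with trace $1-x-y=s+d$ and determinant $m=sd$. For a fixed parity of $k$, $D(a,b)$ is therefore a linear combination of $s^j$ and $d^j$, where $j=\lceil k/2\rceil$. The expressions for $D$ below need only be checked for $k=0,2$ and for $k=1,3$, which is immediate.

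\subsection{The even case}
Let $k=2j$ and $r=ab/s$, so that $r^2=p$. Then
\[
D(a,b)=(1-a-b)\,s^j\,\frac{1-r^{k+1}}{1-r},\qquad 1-(a+b)^2=s(1-r)^2 .
\]
We average first over $(a,b)\mapsto(-a,-b)$, and then over the sign of $r$. This gives
\[
U=\frac{1+p^{j+1}}{s^{j+1}(1-p)(1-p^{k+1})},\qquad
V=\bar V=\frac{s^jp^{j+1}(1+p^j)}{(1-p)(1-p^{k+1})} .
\]
Hence $U-s^{-k-1}V=s^{-j-1}/(1-p)$. Since $m=s^2p$, Lemma~\ref{lem:J} gives
\[
J_k=\frac{s\,p^{j+2}(1+p^j)}{(1-p)^2(1-p^{k+1})} .
\]
In Lemma~\ref{lem:I} we have $\chi_b=a^2b/((1-a-b)(1+a-b))$, and the same averaging yields
\begin{align*}
\bar I_k&=\frac m{2(1-p)}\av{r\,\frac{1+r^{k+1}}{1-r^{k+1}}\left(\frac2{s(1-r)^2}-1\right)}-\frac{2sp^2}{(1-p)^3}\\
&=\frac{p^{j+2}}{1-p^{k+1}}\left(\frac{2s(1+p+2p^{j+1})}{(1-p)^3}-\frac{s^2}{1-p}\right).
\end{align*}
This is symmetric in $x$ and $y$, so it equals $I_k$. Adding $J_k$ gives the announced $G_{2j}$.

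\subsection{The odd case}
Let $k=2j-1$, so that $b=\pm a$, and put $Q_a=(1-a)^2-y$. Then
\[
D(a,a)=Q_a\,\frac{s^j-d^j}{s-d},\quad D(a,-a)=s^j+d^j,\quad
\av{Q_a^{-1}}=\frac{1+X-Y}\Delta,\quad \av{Q_a^{-2}}=\frac{\Delta+8x}{\Delta^2}.
\]
It follows that
\[
U=\frac{1-Y+Xp^j}{s^{j+1}(1-p)(1-p^{k+1})},\qquad
V=\frac{s^{j-1}p^j\big(X+(1-Y)p^j\big)}{(1-p)(1-p^{k+1})} .
\]
Hence $U-s^{-k-1}V=(1-Y)s^{-j-1}/(1-p)$, and
\[
J_k=\frac{p^{j+1}\big(Y(1-Y)+sp^j\big)}{(1-p)^2(1-p^{k+1})} .
\]
Put $\theta=(1+p^j)/(1-p^j)$. The quantity averaged in Lemma~\ref{lem:I} is $y\theta\sqrt\Delta/(2Q_a^2)$ for $b=a$, and $-y/(2\theta\sqrt\Delta)$ for $b=-a$. After exchanging $x$ and $y$ we get
\[
I_k=\frac{mx(\theta-\theta^{-1})}{4\sqrt\Delta}+\frac{2m^2(\theta-1)}{\Delta^{3/2}}
=\frac{p^{j+1}}{1-p^{k+1}}\left(\frac{sx}{1-p}+\frac{4sp(1+p^j)}{(1-p)^3}\right).
\]
Finally $sx(1-p)+Y(1-Y)=s(X+Y)=s-s^2(1-p)$, so $I_k+J_k$ is the announced $G_{2j-1}$. This proves Theorem~\ref{thm:gf}.

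\section{Growth by area for $k\ge3$}\label{sec:area}

Put $\zeta=\pi^2/6$ and $t=\sqrt{\kappa_k/n}$. As in the study of limit shapes of partitions \cite{Ve}, we use the functions
\[
\Lambda(a)=-\int_0^a\log(1-e^{-r})\,dr,\qquad E(a,b)=\Lambda(a)+\Lambda(b)-\Lambda(a+b).
\]
Both are nondecreasing, $\Lambda$ is concave, $\Lambda(\infty)=\zeta$, and $E(a,b)\le\Lambda(b)=E(\infty,b)$. The derivative $\Lambda'$ is a decreasing involution. The two parts of the region under its graph with abscissa at most $a$, and with ordinate at most $b$, overlap in an area of at most $ab$. Hence
\begin{equation}\label{young}
\Lambda(a)+\Lambda(b)-ab\le\zeta .
\end{equation}
Comparing sums with integrals in the Gaussian binomial coefficient gives, uniformly in $i,j\le\infty$,
\begin{equation}\label{box}
\sum_{\lambda\subset i\times j}e^{-t|\lambda|}\le\exp\big(E(ti,tj)/t+O(\log n)\big).
\end{equation}

\subsection{Four partitions}\label{sec:four}
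Let $\cA$ be the area enclosed by the boundary walk of $P$. It is at most the number of cells. We consider polyominoes with at most $n$ cells, so the relative positions of boundedly many cells can be fixed at the cost of a factor $n^{O(1)}$. Moreover a class on which $\sum e^{-t\cA}\le e^{\kappa_k/t+\varepsilon}$ has at most $e^{2\sqrt{\kappa_kn}+\varepsilon}$ members.

Each of the boundary arcs $LT$, $TR$, $BR$, $LB$ bounds a partition with the inner corner of its bounding box. Replacing each arc by the two segments through this corner leaves a walk around a rectangle. So, with $(u,v)=c_*-c_1$,
\begin{equation}\label{four}
\cA=|\lambda_{LT}|+|\lambda_{TR}|+|\lambda_{BR}|+|\lambda_{LB}|-uv .
\end{equation}
If $uv\le0$, then $\sum e^{-t\cA}\le e^{4\zeta/t}$, and $4\zeta<\kappa_k$ for all $k\ge2$. This bound also covers the polyominoes in which some row meets both the first and the last column: use the two ends of that row in place of $L$ and $R$. In the remaining cases we may assume $v>0$ after a reflection. For the upper bounds, including $k=2$, it is thus enough to treat the case $c_1\ll c_*$.

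\subsection{The upper bound}

\begin{lemma}\label{lem:ineq}
For $a,b\ge0$, $0\le u\le U$ and $0\le v\le V$,
\[
\Phi:=\Lambda(a)+\Lambda(b)-ab+E(a,V)+E(b,U)+\Lambda(u)+\Lambda(v)-uV-Uv+uv\le3\zeta .
\]
\end{lemma}
\begin{proof}
Note that $uV+Uv-uv\ge\max(uV,Uv)$, and take a maximizing sequence. If $a\to\infty$ along a subsequence, then $b\to0$, and \eqref{young} applied to $(u,V)$ gives $\sup\Phi\le3\zeta$. If $V\to\infty$, then $u\to0$, and \eqref{young} applied to $(a,b)$ and $(U,v)$ gives the same bound. The cases of $b$ and $U$ are symmetric. We may thus assume that the maximum is attained. There $a,b,u,v>0$, because $\Lambda'(0)=\infty$.

Suppose that $v<V$. Then $\partial_V\Phi=0$ gives $u<\Lambda'(V)$, that is, $\Lambda'(u)>V$. So $\partial_u\Phi=\Lambda'(u)-V+v>0$, which forces $u=U$. But then $\partial_v\Phi=\Lambda'(v)>0$, a contradiction. Hence $v=V$, and likewise $u=U$.

We are now at a critical point of a function of $a,b,u,v$. Writing $\hat a=e^{-a}$ and so on, we have
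\[
\hat b=\frac{(1-\hat a)^2}{1-\hat a\hat v},\qquad
\hat u=\frac{(1-\hat v)^2}{1-\hat a\hat v},\qquad
\hat a=\frac{(1-\hat b)^2}{1-\hat b\hat u}=\frac{\hat a^2(2-\hat a-\hat v)}{\hat a+\hat v-2\hat a\hat v}.
\]
The last equation reads $(1-\hat a)(\hat v-\hat a)=0$. So $v=a$, $u=b$ and $\hat b=(1-\hat a)/(1+\hat a)$. Along this curve
\[
\Phi=4\Lambda(a)-\Lambda(2a)+4\Lambda(b)-\Lambda(2b)-2ab,
\]
and both partial derivatives of this expression vanish. It is therefore equal to its limit as $a\to\infty$, which is $3\zeta$.
\end{proof}

Let $P$ be $k$-convex, with $k\ge3$ and $c_1\ll c_*$. Let $j\ge2$ be the least index for which $c_j\ll c_*$ fails. By Lemma~\ref{lem:long}, $j\le k$. For $1\le i<j$, the rectangle $[c_i,c_{i+1}]$ has its north-west corner on the arc $LT$ and its south-east corner on the arc $BR$. We cut the two arcs at these points. Put
\[
(u_i,v_i)=t(c_{i+1}-c_i),\qquad (u',v')=t(c_*-c_{j-1}),\qquad u_0=v_0=\infty .
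\]
In units scaled by $t$, the pieces of $LT$ bound partitions in boxes $u_{i-1}\times v_i$ for $1\le i<j$, and one in a box $u'\times\infty$. The pieces of $BR$ have the transposed description. By \eqref{four}, $\cA$ is the total size of these $2j$ partitions and of $\lambda_{TR}$ and $\lambda_{LB}$, plus $\Omega/t^2$, where
\[
\Omega=\sum_{i=1}^{j-2}u_iv_i+u'v_{j-1}+u_{j-1}v'-u'v' .
\]
Fix the cut points and $L,B,T,R$. By \eqref{box}, $\sum e^{-t\cA}\le e^{\Psi/t+O(\log n)}$, where
\[
\Psi=2\zeta+\sum_{i=1}^{j-1}\big(E(u_{i-1},v_i)+E(v_{i-1},u_i)\big)+\Lambda(u')+\Lambda(v')-\Omega .
\]
For $i\le j-2$, the $i$th term of this sum, less $u_iv_i$, is at most $\zeta$ by \eqref{young}. There are two cases.
\begin{itemize}
\item Suppose $j<k$. By the choice of $j$ and by symmetry we may assume $u'\le u_{j-1}$, so the last three terms of $\Omega$ add up to at least $u'v_{j-1}$. By \eqref{young}, $E(u_{j-2},v_{j-1})+\Lambda(u')-u'v_{j-1}\le\zeta$. The two remaining terms are each at most $\zeta$. So $\Psi\le(j+3)\zeta\le\kappa_k$.
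\item Suppose $j=k$. Then $u'\le u_{k-1}$ and $v'\le v_{k-1}$ by Lemma~\ref{lem:long}. We use the bound $\zeta$ only for $i\le k-3$. The remaining terms are at most the value of $\Phi$ at $(a,b)=(u_{k-2},v_{k-2})$, $(U,V)=(u_{k-1},v_{k-1})$, $(u,v)=(u',v')$. So $\Psi\le2\zeta+(k-3)\zeta+3\zeta=\kappa_k$.
\end{itemize}
This proves $\log a_k(n)\le2\sqrt{\kappa_kn}+O(\log n)$.

\subsection{The lower bound}
Let $r=\lceil\sqrt n\log n\rceil$, and draw a path of cells $\sE^r\sN^r\sE^r\cdots$ with $k+1$ segments. Prolong the second segment backward by $r$ cells, and the $k$th segment forward by $r$ cells. The figure has $k$ inner angles, one angle between the first segment and the first prolongation, and one between the last segment and the second prolongation. In each of these $k+2$ angles we insert a Ferrers diagram with $\mu$ cells that fits in an $r\times r$ square. We choose $\mu=n/(k+2)-O(r)$, and lengthen the first segment by fewer than $k+2$ cells, so that the area is $n$.

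The result is convex. The map $f$ sends every row to a column that is at least the line of the second segment. So $f^{k-1}$ sends it at least to the line of the $k$th segment, and $f^k$ sends it to a last line. Thus the polyomino is not long. Its mirror image is not long either, by Lemma~\ref{lem:long}(1).

The number of partitions of $\mu$ is $\exp(2\sqrt{\zeta\mu}+O(\log\mu))$, and almost all of them fit in a square of side $\sqrt\mu\log\mu$ \cite{EL}. Hence $\log a_k(n)\ge2\sqrt{\kappa_kn}-O(\log n)$, and Theorem~\ref{thm:area} is proved for $k\ge3$.

\section{Growth by area for \textsf{Z}-convex polyominoes}\label{sec:Z}

In this section $k=2$. We shall use
\begin{equation}\label{kappa}
\kappa_2=2\zeta+2\int_0^\infty\log(1+3e^{-\tau})\,d\tau=-2\int_0^\infty\log\beta(\tau)\,d\tau,\qquad
\beta(\tau)=\frac{1-e^{-\tau}}{1+3e^{-\tau}} .
\end{equation}

\subsection{Reduction of the perimeter}

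\begin{lemma}\label{lem:compress}
A \textsf{Z}-convex polyomino of area $n$ can be recovered from a \textsf{Z}-convex polyomino of area at most $n$ and semi-perimeter $O(n^{3/4})$, together with $O(n^{1/4}\log n)$ bits.
\end{lemma}
\begin{proof}
No three columns occupy pairwise disjoint sets of rows, since a monotone path between the outer two would have horizontal steps in three rows. So the columns with at most $n^{1/4}$ cells meet only $O(n^{1/4})$ rows in all. The tops and the bottoms of the columns each form two monotone runs, so these short columns form $O(n^{1/4})$ blocks of identical consecutive columns. Replace each block by one column, and record its position and length. This preserves \textsf{Z}-convexity and leaves $O(n^{3/4})$ columns. Then do the same for the rows.
\end{proof}

By this lemma and Section~\ref{sec:four}, for the upper bound we may assume that $P$ has at most $n$ cells, that its semi-perimeter is at most $N=O(n^{3/4})$, and that $c_1\ll c_*$.

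\subsection{Reading the boundary as six words}
By Lemma~\ref{lem:long} we have $c_1\ll c_*\le c_2$. Hence there are integers $\delta,\delta'\ge0$ such that $M'=(\xi(T)+\delta,\eta(L)-\delta)$ lies on the arc $BR$, and $M=(\xi(B)-\delta',\eta(R)+\delta')$ lies on the arc $LT$. We cut the boundary into six arcs, and prolong four of them by straight segments. For $j\in\mathbb Z/6$ this gives a word in the letters $j$ and $j+1$, which moves a point $Q_j$ as in the following table. The last column defines the \emph{gaps} $\gamma_j$.
\[
\begin{array}{c|l|c|c|l}
j&\text{route of }Q_j&\text{letter }j&\text{letter }j+1&\gamma_j\\\hline
0&L\to B&\sS&\sE&\eta(Q_5)-\eta(Q_0)\\
1&L-(\delta,0)\to L\to M&\sE&\sN&\xi(Q_1)-\xi(Q_0)\\
2&M'\to R\to R+(\delta',0)&\sN&\sE&\eta(Q_2)-\eta(Q_1)\\
3&T\to R&\sE&\sS&\xi(Q_3)-\xi(Q_2)\\
4&T+(0,\delta)\to T\to M&\sS&\sW&\eta(Q_3)-\eta(Q_4)\\
5&M'\to B\to B-(0,\delta')&\sW&\sS&\xi(Q_4)-\xi(Q_5)
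\end{array}
\]
All gaps equal $-\delta$ at the start and $-\delta'$ at the end. Reading a letter of word $j$ raises $\gamma_j$ by one if the letter is $j$, and lowers $\gamma_{j+1}$ by one if it is $j+1$.

The six gaps are never all positive. Indeed, if they were, no $Q_j$ would be on an added segment, and Property~\ref{prop:steps}, applied along $Q_0,Q_1,Q_2$ and along $Q_0,Q_5,Q_4$, would give $\varphi^2(Q_0)\ll Q_3$.

We read the words one letter at a time, by a rule in the spirit of the stacks of instructions in Wilson's algorithm \cite{Wi}. If all gaps are equal, we read from the first word that is not exhausted. Otherwise we read from the first word $j$ with $\gamma_j<\gamma_{j+1}$. This word is not exhausted: if it were, $\gamma_j$ could only decrease and $\gamma_{j+1}$ could only increase, whereas their final values agree. By induction, any two gaps always differ by at most one. In particular all gaps are at most $1$.

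Let $\lambda_j$ be half the number of letters $j$ read so far, in both words together. We interpolate all quantities linearly during each step, and put
\[
h=\lambda_0+\lambda_2,\qquad w=\lambda_3+\lambda_5,\qquad
\cA_0=\int h\,d(\lambda_1+\lambda_5)+\int w\,d(\lambda_2+\lambda_4).
\]

\begin{lemma}\label{lem:area}
$\cA\ge\cA_0-O(N)$.
\end{lemma}
\begin{proof}
Let $e_j$ be the mean of the two coordinates that occur in $\gamma_j$. Then $de_j=d\lambda_j$ for $j=1,2,3$, and $de_j=-d\lambda_j$ for $j=0,4,5$. Also $h=e_2-e_0$ and $w=e_3-e_5$. Put $\gamma=(\gamma_2+\gamma_5)/2$. Up to bounded errors,
\begin{align*}
Q_0&=(e_1-\tfrac\gamma2,\,e_0-\tfrac\gamma2),&Q_1&=(e_1+\tfrac\gamma2,\,e_2-\tfrac\gamma2),&Q_2&=(e_3-\tfrac\gamma2,\,e_2+\tfrac\gamma2),\\
Q_3&=(e_3+\tfrac\gamma2,\,e_4+\tfrac\gamma2),&Q_4&=(e_5+\tfrac\gamma2,\,e_4-\tfrac\gamma2),&Q_5&=(e_5-\tfrac\gamma2,\,e_0+\tfrac\gamma2).
\end{align*}
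With the origin at $L$, all these functions have size and total variation $O(N)$. So the errors change each integral below by $O(N)$. Integrating $\eta\,d\xi$ around the boundary,
\begin{align*}
\cA+\delta\,\eta(L)-\delta'\eta(R)&=\sum_{j}(-1)^{j+1}\int\eta(Q_j)\,d\xi(Q_j)\\
&=\int h\,d(\lambda_1+\lambda_5)+\int(e_4-e_2)\,dw-\int\gamma\,d\lambda_5+\int e_2\,d\gamma+O(N).
\end{align*}
We integrate the second and the fourth term by parts. Here $w=0$ at the start, $e_4=e_2$ at the end, and $e_2$ goes from $\eta(L)-\delta/2$ to $\eta(R)+\delta'/2$. With $\lambda=\lambda_2+\lambda_5$ we obtain
\begin{equation}\label{areaid}
\cA=\cA_0-\int\gamma\,d\lambda-\frac{\delta^2+\delta'^2}2+O(N).
\end{equation}
Now $|d\gamma|\le d\lambda$, and $\lambda$ increases from $0$ to $u+v+\delta+\delta'\ge\delta+\delta'$, where $(u,v)=c_*-c_1$. As $\gamma$ starts at $-\delta$, the range $0\le\lambda\le\delta$ contributes at least $\delta^2/2$ to $-\int\gamma\,d\lambda$. Likewise the final range of length $\delta'$ contributes at least $\delta'^2/2$. In between, $\gamma\le1$.
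\end{proof}

\subsection{The upper bound}
We assign probabilities to the letters as they are read. At the current step put
\[
a=e^{-t(h+1)},\qquad b=e^{-t(w+1)},\qquad \alpha=\sqrt{ab},\qquad D=1+2\alpha-\alpha^2-\alpha(a+b).
\]
In word $j$, the letter $j$ has probability $q_j$ and the letter $j+1$ has probability $1-q_j$, where
\begin{align*}
q_0&=\frac{1-a}{1+\alpha},&q_1&=\frac{a(1+\alpha)}{a+\alpha},&q_2&=\frac{(1-a)(b+\alpha)}D,\\
1-q_0&=\frac{a+\alpha}{1+\alpha},&1-q_1&=\frac{\alpha(1-a)}{a+\alpha},&1-q_2&=\frac{(1-b)(1+\alpha)}D,
\end{align*}
and $q_3,q_4,q_5$ are obtained from $q_0,q_1,q_2$ by exchanging $a$ and $b$. The two expressions in the last column add up to $1$, so $D\ge\max(1-a,1-b)$ by symmetry. Put $\omega_j=q_j(1-q_{j-1})$ and $\rho_j=q_j/(1-q_{j-1})$. Using $\alpha^2=ab$, one checks that
\begin{equation}\label{omega}
(\omega_0,\dots,\omega_5)=\left(\frac{(1-a)^2}D,\ a,\ \frac{b(1-a)^2}D,\ \frac{(1-b)^2}D,\ b,\ \frac{a(1-b)^2}D\right),\qquad \prod_j\rho_j=1 .
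\end{equation}

Let $\Pi(P)$ be the product of the probabilities of the letters of $P$. Fix the positions of $L,B,T,R,M,M'$, and hence the lengths of the six words. The letters already read then determine the next word and its two probabilities. Therefore $\sum_P\Pi(P)\le1$.

Along the reading, the logarithms of the $q_j$ and the $1-q_j$ have size and total variation $O(\log n+tN)=O(n^{1/4})$. For all factors but $D$ this follows from their monotonicity. For $D$ it follows from $|\partial_h\log D|=O(t/(1-a))$ and $|\partial_w\log D|=O(t/(1-b))$. Replacing sums by integrals, we get
\[
\log\Pi(P)=\sum_j\int\log\omega_j\,d\lambda_j+\frac12\sum_j\int\log\rho_j\,d\gamma_j+O(n^{1/4}).
\]
As $\prod_j\rho_j=1$, we may replace $\gamma_j$ by $\gamma_j-\gamma_0$ in the second sum. These differences are bounded, so this sum is $O(n^{1/4})$ after an integration by parts. By \eqref{omega},
\[
-\log\Pi(P)=t\cA_0-2\int\log(1-a)\,dh-2\int\log(1-b)\,dw+\int\log D\;d(h+w)+O(n^{1/4}).
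\]
Since $a+b\ge2\alpha$, we have $D\le(1-\alpha)(1+3\alpha)$, and this bound depends only on $h+w$. Let $\tau_1,\tau_2$ be the final values of $t(h+1)$ and $t(w+1)$, and let $\tau$ be their mean. The three terms with integrals add up to at most
\[
\frac2t\left(\Lambda(\tau_1)+\Lambda(\tau_2)-\Lambda(\tau)+\int_0^\tau\log(1+3e^{-r})\,dr\right)\le\frac{\kappa_2}t,
\]
by the concavity of $\Lambda$ and \eqref{kappa}. With Lemma~\ref{lem:area}, we find
\[
-\log\Pi(P)\le tn+\kappa_2/t+O(n^{1/4})=2\sqrt{\kappa_2n}+O(n^{1/4}).
\]
As the $\Pi(P)$ sum to at most $1$, Lemma~\ref{lem:compress} gives
\[
\log a_2(n)\le2\sqrt{\kappa_2n}+O(n^{1/4}\log n).
\]

\subsection{The lower bound}
We follow the case of equality $a=b=\alpha=e^{-\tau}$, in which $(\omega_0,\dots,\omega_5)=(\beta,\alpha,\alpha\beta,\beta,\alpha,\alpha\beta)$. Define the rates
\[
r_0=r_3=\frac{1+\alpha}{1+3\alpha},\qquad
r_1=r_4=\frac{2\alpha(1+\alpha)}{(1-\alpha)(1+3\alpha)},\qquad
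r_2=r_5=\frac{2\alpha}{1+3\alpha}.
\]
They satisfy $r_j/(r_j+r_{j+1})=q_j$, as well as $r_0+r_2=1$ and $r_1+r_2=(\log\beta)'$. By \eqref{kappa} and an integration by parts,
\begin{equation}\label{two}
2\int_0^\infty\tau(r_1+r_2)\,d\tau=\kappa_2,\qquad -\int_0^\infty\sum_jr_j\log\omega_j\,d\tau=2\kappa_2 .
\end{equation}

Fix a compact interval $I\subset(0,\infty)$ and cut it into $J$ equal parts. Let $t>0$ be small; it will be chosen at the end. Implied constants may depend on $I$. For each part choose an arbitrary ring, called a \emph{block}, with $\nu_j=\lfloor t^{-1}\int r_j\,d\tau\rfloor$, the integral being taken over that part. Concatenate the blocks word by word. Let $\nu=O(1/(Jt))$ be the largest of all the $\nu_j$. Add $\nu$ letters $4$ at the beginning of word $3$, and $\nu$ letters $4$ at the end of word $4$. The result is a ring. By Section~\ref{sec:rings}, gluing it between two empty halves gives a convex polyomino $P$. Its boundary is traced as in the table, with $\delta=\delta'=0$ and with $L,B,T,R$ now standing for some cells on the four sides. Different choices of blocks give different polyominoes.

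We claim that $P$ is \textsf{Z}-convex. Let $Q_j^i$ be the position of $Q_j$ after $i$ blocks, the initial added letters having been read. At these positions all gaps vanish, except $\gamma_4=-\nu$. Every cell of $P$ is at least some cell $c$ on the route of $Q_0$, say between $Q_0^i$ and $Q_0^{i+1}$. Following $Q^i_0,Q^i_1,Q^i_2$ and $Q_0^{i+1},Q_5^{i+1},Q_4^{i+1}$, we get
\[
\xi(\varphi^2(c))\ge\xi(Q_2^i)=\xi(Q_3^i),\qquad
\eta(\varphi^2(c))\ge\eta(Q_4^{i+1})\ge\eta(Q_4^i)-\nu=\eta(Q_3^i).
\]
As $Q_3^i$ lies on $\Gamma_{NE}$, no cell $b$ satisfies $\varphi^2(c)\ll b$. So $P$ is not long. Its mirror image is not long by Lemma~\ref{lem:long}(1), since $R$ is not lower than $L$. This proves the claim.

Read the words block by block. The gaps are then $O(\nu)$ and the total length is $O(1/t)$. So the computation that led to \eqref{areaid}, now with $\gamma=0$, gives $\cA=\cA_0+O(\nu/t)$. In the block containing the time $\tau$ we have $h,w\le\tau/t+O(\nu)$. The number of cells is $\cA+O(1/t)$. By \eqref{two}, it is at most $(\kappa_2+C/J)/t^2$ for small $t$, where $C$ depends only on $I$. By Stirling's formula, the logarithm of the number of choices is
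\[
\sum_{\text{blocks}}\sum_j\log\binom{\nu_j+\nu_{j+1}}{\nu_j}
=\frac1t\left(-\int_I\sum_jr_j\log\omega_j\,d\tau+O(1/J)+o(1)\right)\qquad(t\to0).
\]

Choose $t$ so that $(\kappa_2+C/J)/t^2=n$. We bring the area to exactly $n$ by putting the same number of letters $1$ in front of words $0$ and $1$. This adds a horizontal spike of cells at $L$. It is injective, and it preserves \textsf{Z}-convexity, because the new letters form a block with $\nu_4=0$. Now let $n\to\infty$, then $J\to\infty$, and finally let $I$ exhaust $(0,\infty)$. By \eqref{two},
\[
\liminf_{n\to\infty}\frac{\log a_2(n)}{\sqrt n}\ge2\sqrt{\kappa_2}.
\]
This completes the proof of Theorem~\ref{thm:area}.

\medskip
Theorem~\ref{thm:area} does not give an asymptotic equivalent of $a_k(n)$. For $k\ge3$ a polynomial factor remains undetermined. For $k=2$, the term $-\int\gamma\,d\lambda$ in \eqref{areaid} pushes the gap against a wall. This suggests a negative correction of order $n^{1/6}$ to $\log a_2(n)$, which would help to explain why the numerical estimates were too low. We have not proved this.

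\end{document}
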